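\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\tcf}{tcf}
\newcommand{\pp}{\mathrm{pp}_{\Gamma(\kappa)}}
\newcommand{\ppp}{\mathrm{pp}^+_{\Gamma(\kappa)}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\res}{\mathord{\upharpoonright}}
\newenvironment{cproof}
 {\begin{proof}\renewcommand{\qedsymbol}{$\square$ (claim)}}{\end{proof}}

\begin{document}

\title{Applications of covering families to elementary embeddings.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs from first principles of two theorems of Gitik and Shelah:

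\emph{1. The description, in terms of pseudopowers, of the cardinals moved by the ultrapower embedding $j$ of a $\kappa$--complete ultrafilter on $\kappa$, and of the size of their images.}

\emph{2. The representation, modulo the bounded ideal, of the regular cardinals between $\mu$ and $\ppp(\mu)$, where $\kappa=\cf(\mu)$ is weakly compact and $\mu>2^\kappa$.}

Each is deduced separately from a covering form of the Revised GCH, whose proof is included. The proof of the first uses no theorem of pcf theory.
\end{abstract}

\section{Introduction}

Let $U$ be a non-principal $\kappa$--complete ultrafilter on a measurable cardinal $\kappa$, with ultrapower embedding $j:V\to M$. How much pcf theory does it take to locate $j(\tau)$ among the cardinals?

Counting functions gives only $\tau\le j(\tau)<(\tau^\kappa)^+$. The exact position was found by Gitik and Shelah \cite[3.12]{GS}, and we prove their result as Theorem \ref{main}:

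{\itshape Let $\tau$ be a cardinal.
\begin{enumerate}
\item If $\tau<\kappa$, then $j(\tau)=\tau$.
\item If $\kappa\le\tau\le2^\kappa$, then $2^\kappa<j(\tau)<(2^\kappa)^+$.
\item If $\tau>2^\kappa$, then $j(\tau)>\tau$ exactly when $\pp(\mu)\ge\tau$ for some cardinal $\mu\in(2^\kappa,\tau]$ of cofinality $\kappa$. In that case the least such cardinal, $\tau^*$, satisfies
$$\tau\le\pp(\tau^*)<j(\tau)<\pp(\tau^*)^+.$$
\end{enumerate}}

It answers two questions from \cite{GS93} and a question of Fremlin (Corollary \ref{cor}).

The proof in \cite{GS} starts from Shelah's Revised GCH \cite{Sh460}, smooth closed pcf generators, the No Hole Theorem and the inverse monotonicity of pp. Two further pcf theorems, \cite[2.1 and 2.5]{GS}, are proved with these tools, and then the pseudopowers of $V$ are compared with those of $M$. We know of no other proof in the literature.

Here we replace scales by \emph{covering families}, that is, families of functions from which every function can be pieced together using few pieces. A covering family of functions on $\kappa$ in the sense of $M$ is automatically one in $V$. So a single bound on the size of such families (Theorem \ref{cover}), applied in $M$, gives
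$$\chi<j(\tau)\ \Longrightarrow\ |j(\chi)|<j(\tau)$$
for cardinals $\chi$ and $\tau\ge\kappa$, together with the same bound on pseudopowers. The theorem follows quickly. Nothing is quoted in the proof except textbook facts on ultrapowers.

The representation theorem \cite[2.1]{GS} is thus no longer needed for the application. It is of independent interest, and we show that it too follows from Theorem \ref{cover}, without quoting any theorem on generators (Theorem \ref{wc}):

\emph{If $\kappa>\aleph_0$ is weakly compact and $\mu>2^\kappa$ is a cardinal of cofinality $\kappa$, then each regular $\lambda$ with $\mu<\lambda<\ppp(\mu)$ equals $\tcf(\prod_{i<\kappa}\lambda_i,<_{J^{\rm bd}_\kappa})$ for some increasing sequence of regular cardinals $\lambda_i$ with limit $\mu$.}

The auxiliary theorem \cite[2.5]{GS} is neither used nor reproved.

Several ideas are borrowed. Theorem \ref{cover} is a form of Shelah's Revised GCH; see \cite{AM,Ma} for other forms. Its proof adapts Shelah's method in \cite{Sh829}, an induction using a minimal function below which there are many almost disjoint functions. Such families go back to Galvin and Hajnal \cite{GH}. Eisworth \cite{Ei} also proves the Revised GCH using well-foundedness modulo countably complete filters. We arrange the induction so that it yields a strict inequality directly, which is what the application needs. From \cite{GS} we take the idea of applying a form of the Revised GCH inside $M$ (used in their 3.10 for the strict lower bound), the passage from sequences to sets (their 3.4), and the use of the tree property in Theorem \ref{wc}. Lemma \ref{prod} is a well-known easy case of Shelah's basic pcf theorems \cite{Sh}. Its argument, and the counting of suprema of chains used in Claim \ref{c3}, can also be found in Golshani \cite[1.2, 1.4]{Go}.

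We fix some terminology. Filters and ideals are proper. Let $D$ be a filter on $I$. A subset of $I$ is \emph{$D$--positive} if it meets every member of $D$. A family of functions on $I$ is \emph{$D$--separated} if $\{i\mid f(i)\ne g(i)\}\in D$ for any two distinct members $f,g$. Thus a member of such a family is determined by its restriction to any $D$--positive set.

A family $S$ of functions \emph{covers} a function $x$ if $x\subseteq\bigcup S$, i.e.\ at each point $x$ agrees with some member of $S$. For an infinite cardinal $\sigma$, a \emph{$\sigma$--cover} of ${}^TX$ is a family $G\subseteq{}^TX$ such that each $x\in{}^TX$ is covered by at most $\sigma$ members of $G$. The least size of a $\sigma$--cover of ${}^\theta\chi$ is denoted by $c_\sigma(\theta,\chi)$. It is non-decreasing in $\chi$ and non-increasing in $\sigma$.

A \emph{scale} in $\prod\fa$ modulo an ideal $J$ is a $<_J$--increasing cofinal sequence of regular length; this length is $\tcf(\prod\fa,<_J)$. Let $\mu$ be singular of cofinality $\kappa$. Consider the cardinals $\tcf(\prod\fa,<_J)$, where $\fa$ is an unbounded subset of $\mu$ consisting of $\kappa$ regular cardinals, and $J$ is a $\kappa$--complete ideal on $\fa$ containing the bounded sets. As in \cite{GS}, $\pp(\mu)$ is their supremum, and $\ppp(\mu)$ is the least regular cardinal above $\mu$ which is not among them.\footnote{All these true cofinalities exceed $\mu$, so the restriction to cardinals above $\mu$ is implicit in \cite{GS}. By the No Hole Theorem \cite[II, 2.3]{Sh} they form an initial segment of the regular cardinals above $\mu$, so $\ppp(\mu)$ is above all of them.}

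\section{Covering and PCF results.}

In this section $\kappa$ is strongly inaccessible. Say that an infinite cardinal $\sigma<\kappa$ \emph{works for} $\lambda$ if
$$c_\sigma(\theta,\chi)<\lambda\quad\text{for all cardinals }\theta<\kappa\text{ and }\chi<\lambda.$$
Every larger cardinal below $\kappa$ then works as well.

\begin{theorem}\label{cover}
For every cardinal $\lambda\ge\kappa$, some $\sigma<\kappa$ works for $\lambda$.
\end{theorem}

\begin{proof}
We use induction on $\lambda$. For $\lambda=\kappa$ we have $c_{\aleph_0}(\theta,\chi)\le\chi^\theta<\kappa$.

Suppose that $\lambda=\chi^+$ with $\chi$ singular. Take $\sigma$ which works for $\chi$, with $\sigma\ge\cf(\chi)$ in case $\cf(\chi)<\kappa$. For $\theta<\kappa$, each member of ${}^\theta\chi$ is covered by at most $\sigma$ functions bounded below $\chi$. So a union of $\sigma$--covers of the sets ${}^\theta\eta$, $\eta<\chi$, shows that $c_\sigma(\theta,\chi)\le\chi$. Hence $\sigma$ works for $\lambda$.

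In the remaining cases $\lambda>\kappa$, and it is enough to bound $c_\sigma(\theta,\chi)$ for \emph{regular} $\chi\in[\kappa,\lambda)$. We may assume that $\aleph_0$ does not work for $\lambda$. Given a filter $D$ on $I$, call $f:I\to\lambda$ \emph{large} if $\prod_{i\in I}f(i)$ has a $D$--separated subset of size $\lambda$.

\begin{claim}\label{c1}
There are a countably complete filter $D$ on a set $I$ of size less than $\kappa$ and a large $f:I\to\lambda$ such that each $f(i)$ is a cardinal $\ge\kappa$ and no member of $\prod_if(i)$ is large.
\end{claim}

\begin{cproof}
Take $\theta<\kappa$ and $\chi<\lambda$ with $c_{\aleph_0}(\theta,\chi)\ge\lambda$. Recursively choose $x_\alpha\in{}^\theta\chi$, $\alpha<\lambda$, so that $x_\alpha$ is not covered by countably many of its predecessors. Then the sets $\{t\mid x_\alpha(t)\ne x_\beta(t)\}$, $\beta<\alpha$, generate a countably complete filter $E_\alpha$ on $\theta$.

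We merge these filters by taking their product. Let $\mathcal E=\{E_\alpha\mid\alpha<\lambda\}$ and $I={}^{\mathcal E}\theta$. Since $|\mathcal E|\le2^{2^\theta}$, we have $|I|<\kappa$. The boxes $\prod_{E\in\mathcal E}A_E$, where $A_E\in E$, generate a countably complete filter $D$ on $I$. Put
$$g_\alpha(i)=\bigl(E_\alpha,\ x_\alpha(i(E_\alpha))\bigr)\qquad(i\in I).$$
For $\beta<\alpha$, the functions $g_\alpha$ and $g_\beta$ differ everywhere if $E_\alpha\ne E_\beta$, and throughout a box if $E_\alpha=E_\beta$. So the constant function with value $|\mathcal E\times\chi|<\lambda$ is large.

As $<_D$ is well-founded, there is a $<_D$--minimal large $f:I\to\lambda$. We may replace each $f(i)$ by $|f(i)|$. The set $A=\{i\mid f(i)<\kappa\}$ is not $D$--positive, because $|\prod_{i\in A}f(i)|<\kappa$. Redefine $f$ to be $\kappa$ on $A$.
\end{cproof}

Fix such $I$, $D$ and $f$.

\begin{claim}\label{c2}
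For each regular $\chi\in[\kappa,\lambda)$ there is $h\in\prod_if(i)$ such that $\prod_ih(i)$ has a $D$--separated subset of size $\chi$.
\end{claim}

\begin{cproof}
Let $F\subseteq\prod_if(i)$ be $D$--separated of size $\lambda$. For $g\in F$ and $A\subseteq I$ put
$$F(g,A)=\{g'\in F\mid g'(i)<g(i)\text{ for all }i\in A\}.$$
Let $N(g)$ be the union of those sets $F(g,A)$ which have size less than $\chi$. Then $|N(g)|<\chi$, since $2^{|I|}<\chi$. Take $F_0\subseteq F$ of size $\chi$. Choose $g_1\in F$ outside $F_0\cup\bigcup_{g\in F_0}N(g)$, and then $g_0\in F_0\setminus N(g_1)$. The sets
$$A_0=\{i\mid g_1(i)<g_0(i)\},\qquad A_1=\{i\mid g_0(i)<g_1(i)\}$$
are disjoint, and their union is in $D$. For $\ell=0,1$ we have $g_{1-\ell}\in F(g_\ell,A_\ell)\setminus N(g_\ell)$, so $F(g_\ell,A_\ell)$ contains distinct functions $p^\ell_\alpha$, $\alpha<\chi$. Let $p_\alpha$ be $p^0_\alpha$ on $A_0$, $p^1_\alpha$ on $A_1$, and $0$ elsewhere. Any two of the $p_\alpha$ differ on a set in $D$, and all lie below $h=\max(g_0,g_1)+1$.
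\end{cproof}

By the induction hypothesis and the regularity of $\kappa$, a single $\sigma<\kappa$ works for all $f(i)$. We show that $\sigma^{|I|}$ works for $\lambda$.

Let $\theta<\kappa$ and let $\chi\in[\kappa,\lambda)$ be regular. Take $h$ and $\langle p_\alpha\mid\alpha<\chi\rangle$ from Claim \ref{c2}. For each $i$ choose a $\sigma$--cover $G_i$ of ${}^\theta h(i)$ with $|G_i|<f(i)$. Let $Q$ be a maximal $D$--separated subset of $\prod_iG_i$. The function $i\mapsto|G_i|$ is not large, so $|Q|<\lambda$. For $q\in Q$ and $D$--positive $A$, define $y_{q,A}\in{}^\theta\chi$ by
$$y_{q,A}(t)=\text{the }\alpha<\chi\text{ such that }p_\alpha(i)=q(i)(t)\text{ for all }i\in A.$$
There is at most one such $\alpha$; if there is none, use the value $0$. We have defined fewer than $\lambda$ functions, and it remains to see that they form a $\sigma^{|I|}$--cover.

Let $x\in{}^\theta\chi$. For each $i$, the function $t\mapsto p_{x(t)}(i)$ is covered by some $S_i\subseteq G_i$ of size at most $\sigma$. By maximality, each $s\in\prod_iS_i$ agrees with some $q_s\in Q$ on a $D$--positive set $A_s$. Given $t<\theta$, choose $s\in\prod_iS_i$ with $s(i)(t)=p_{x(t)}(i)$ for all $i$. Then $y_{q_s,A_s}(t)=x(t)$. So $x$ is covered by the functions $y_{q_s,A_s}$, of which there are at most $\sigma^{|I|}$.
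\end{proof}

This is all that Section \ref{app} requires. The rest of the present section deals with the representation theorem.

For a set $\fb$ of regular cardinals, let $m(\fb)$ be the cofinality of $\prod\fb$ in the pointwise order, with $m(\emptyset)=1$. Then $m(\fb)\ge\sup\fb$. If $\fb\neq\emptyset$, then $J(\fb)=\{w\subseteq\fb\mid m(w)<m(\fb)\}$ is an ideal, since $m$ is monotone and $m(w\cup w')\le m(w)\cdot m(w')$.

\begin{lemma}\label{prod}
Let $\fb$ be a non-empty set of at most $\kappa$ regular cardinals above $2^\kappa$.
\begin{enumerate}
\item For every $F\subseteq\prod\fb$ there is $h\in\prod\fb$ such that $m(\{\rho\in\fb\mid h(\rho)\le f(\rho)\})\le|F|$ for all $f\in F$.
\item $m(\fb)$ is regular and equals $\tcf(\prod\fb,<_{J(\fb)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For each $w\subseteq\fb$ with $m(w)>|F|$, choose $h_w\in\prod w$ such that $h_w\le f\res w$ for no $f\in F$. Let $h$ be the pointwise supremum of these at most $2^\kappa$ functions.

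(2) By (1), any fewer than $m(\fb)$ functions have a strict upper bound modulo $J(\fb)$. So we can build an increasing cofinal sequence of length $m(\fb)$, and no shorter subsequence of it is cofinal.
\end{proof}

\begin{theorem}[Gitik--Shelah]\label{wc}
Let $\kappa$ be weakly compact, $\mu>2^\kappa$ a cardinal of cofinality $\kappa$, and $\lambda$ a regular cardinal with $\mu<\lambda<\ppp(\mu)$. Then $\lambda=\tcf(\prod_{i<\kappa}\lambda_i,<_{J^{\rm bd}_\kappa})$ for some increasing sequence $\langle\lambda_i\mid i<\kappa\rangle$ of regular cardinals with limit $\mu$.
\end{theorem}

\begin{proof}
Write $\lambda=\tcf(\prod\fa,<_J)$ as in the definition of $\ppp(\mu)$, with $\min\fa>2^\kappa$. Apply Lemma \ref{prod}(1) to a scale, and take a member $f$ of the scale with $h<_Jf$. Shrinking $\fa$ to the set where $h\le f$, we may assume that $m(\fa)\le\lambda$.

Fix $\sigma<\kappa$ which works for both $\mu$ and $\lambda$. Let
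$$W=\{w\subseteq\fa\mid 0<|w|<\kappa,\ m(w)<\mu\},\qquad\fd=\{m(w)\mid w\in W\}.$$
Both sets have size at most $\kappa$, and $\fd$ consists of regular cardinals above $2^\kappa$. For $w\in W$ fix a scale $\langle f^w_\gamma\mid\gamma<m(w)\rangle$ in $\prod w$ modulo $J(w)$. Call $\fc\subseteq\fd$ \emph{small} if $m(\fc)<\lambda$.

\begin{claim}\label{c3}
There are sets $b_w\subseteq w$, for $w\in W$, such that $m(w\setminus b_w)<m(w)$, and $\bigcup\{b_w\mid m(w)\in\fc\}\in J$ for every small $\fc$.
\end{claim}

\begin{cproof}
For each small $\fc$ fix a pointwise cofinal $F_\fc\subseteq\prod\fc$ and a $\sigma$--cover $G_\fc$ of ${}^{\sigma^+}F_\fc$, both of size less than $\lambda$. Then
$$\Delta_\fc=\{\sup\nolimits_{\zeta\in Z}p(\zeta)\mid p\in G_\fc,\ Z\subseteq\sigma^+\}\subseteq\prod\fc$$
has size less than $\lambda$ too. For $\delta\in\Delta_\fc$ define $g_{\fc,\delta}\in\prod\fa$ by
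$$g_{\fc,\delta}(\rho)=\sup\{f^w_{\delta(m(w))}(\rho)\mid\rho\in w\in W,\ m(w)\in\fc\}.$$
As $\lambda>2^\kappa$ is regular, there are fewer than $\lambda$ of these functions altogether. Let $g\in\prod\fa$ bound them modulo $J$.

Choose $\delta_0\in\prod\fd$ with $g\res w<_{J(w)}f^w_{\delta_0(m(w))}$ for all $w\in W$. Extend it to a pointwise non-decreasing sequence $\langle\delta_\zeta\mid\zeta<\sigma^+\rangle$ in $\prod\fd$, choosing at step $\zeta$, for each of the at most $2^\kappa$ small sets $\fc$, some $p_\fc(\zeta)\in F_\fc$ so that
$$\delta_\zeta\res\fc\le p_\fc(\zeta)\le\delta_{\zeta+1}\res\fc.$$
Let $\delta=\sup_\zeta\delta_\zeta$. Each $p_\fc$ agrees with a member of $G_\fc$ on an unbounded subset of $\sigma^+$, so $\delta\res\fc\in\Delta_\fc$. Put
$$b_w=\{\rho\in w\mid g(\rho)<f^w_{\delta(m(w))}(\rho)\}.$$
Since $\delta\ge\delta_0$, we have $w\setminus b_w\in J(w)$. If $\fc$ is small, then $g<g_{\fc,\delta\res\fc}$ at every point of $\bigcup\{b_w\mid m(w)\in\fc\}$, so this set is in $J$.
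\end{cproof}

\begin{claim}\label{c4}
Each $x\subseteq\fa$ of size less than $\kappa$ is a union of at most $\sigma$ sets $b_w$.
\end{claim}

\begin{cproof}
Assume $x\ne\emptyset$. Since $x$ is bounded in $\mu$ and $\sigma$ works for $\mu$, there is a family $G$ of fewer than $\mu$ functions on $x$ such that each member of $\prod x$ is covered by at most $\sigma$ of them. Replacing values which are too large by $0$, assume $G\subseteq\prod x$. Take $h$ for $G$ as in Lemma \ref{prod}(1). Then $x$ is a union of at most $\sigma$ non-empty sets on each of which $h$ agrees with a member of $G$, and these sets belong to $W$. Finally, each $w\in W$ is a finite union of sets $b_{w'}$, by induction on $m(w)$.
\end{cproof}

Enumerate $\fa$ as $\langle\rho_\xi\mid\xi<\kappa\rangle$. For each $\eta<\kappa$, Claim \ref{c4} gives sets $w(\eta,\epsilon)\in W$, $\epsilon<\sigma$, and a function $e_\eta:\eta\to\sigma$ with $\rho_\xi\in b_{w(\eta,e_\eta(\xi))}$ for $\xi<\eta$. The initial segments of the $e_\eta$ form a $\kappa$--tree. By weak compactness it has a branch $e:\kappa\to\sigma$. Choose $\epsilon$ with $u=\{\rho_\xi\mid e(\xi)=\epsilon\}\notin J$. For $i<\kappa$ put $w_i=w(\eta,\epsilon)$, where $e_\eta$ extends $e\res i$. Then
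$$\text{each member of }u\text{ belongs to }b_{w_i}\text{ for all large }i.\leqno(*)$$
As $u$ is unbounded in $\mu$, the regular cardinals $\lambda_i=m(w_i)<\mu$ converge to $\mu$. Passing to a subsequence, assume that they increase, and let $\fc=\{\lambda_i\mid i<\kappa\}$. By $(*)$ and Claim \ref{c3}, no unbounded subset of $\fc$ is small.

On the other hand, for $g\in\prod\fa$ let $\delta_g(\lambda_i)$ be the least $\gamma$ with $g\res w_i<_{J(w_i)}f^{w_i}_\gamma$. The map $g\mapsto\delta_g$ is monotone. Its range is cofinal in $\prod\fc$, since $\delta_g\ge\delta$ when $g=\sup_if^{w_i}_{\delta(\lambda_i)}$. Hence $m(\fc)\le m(\fa)\le\lambda$.

So $m(\fc)=\lambda$, and all members of $J(\fc)$ are bounded. The scale given by Lemma \ref{prod}(2) is therefore a scale of length $\lambda$ modulo the bounded ideal.
\end{proof}

\section{Applications.}\label{app}

From now on $\kappa$, $U$ and $j:V\to M$ are as in the introduction. We use the standard facts that $\kappa$ is strongly inaccessible and is the critical point of $j$, that ${}^\kappa M\subseteq M$, and that $2^\kappa\le(2^\kappa)^M<j(\kappa)$; see \cite[Chapters 10 and 17]{Je}. Cardinalities are computed in $V$ unless stated otherwise. By elementarity, $|j(\xi)|$ depends only on $|\xi|$.

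\begin{lemma}\label{count}
Let $\tau\ge\kappa$ and $\chi<j(\tau)$ be cardinals, and let $D$ be a $\kappa$--complete filter on $\kappa$. Then $|F|<j(\tau)$ for every $D$--separated $F\subseteq{}^\kappa\chi$.
\end{lemma}

\begin{proof}
Let $\sigma<\kappa$ work for $\tau$. Since $j(\sigma)=\sigma$ and $\kappa<j(\kappa)$, elementarity gives
$$M\models c_\sigma(\kappa,\chi)<j(\tau).$$
Let $G\in M$ witness this. Each $f\in F$ lies in $M$, so it is covered by at most $\sigma$ members of $G$. By $\kappa$--completeness, $f$ agrees with some $g\in G$ on a $D$--positive set $A$. The pair $(g,A)$ determines $f$. Thus $F$ injects into $G\times\mathcal P(\kappa)$, a set which has cardinality less than $j(\tau)$ already in $M$.
\end{proof}

\begin{lemma}\label{idem}
If $\tau$ is a cardinal and $j(\tau)>\tau$, then $|j(\tau)|<j(\tau)$. Moreover, $|j(j(\xi))|=|j(\xi)|$ for every ordinal $\xi$.
\end{lemma}

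\begin{proof}
Representatives of the ordinals below $j(\chi)$ form a $U$--separated subset of ${}^\kappa\chi$. So Lemma \ref{count} gives $|j(\chi)|<j(\tau)$ for every cardinal $\chi<j(\tau)$. Taking $\chi=\tau$ proves the first assertion. We may therefore take $\chi=|j(\tau)|$, which gives $|j(j(\tau))|=|j(\tau)|$. This equality is trivial for cardinals fixed by $j$, and it passes from $|\xi|$ to $\xi$.
\end{proof}

\begin{lemma}\label{pp}
If $\mu$ is a singular cardinal of cofinality $\kappa$, then $\pp(\mu)\le|j(\mu)|<j(\mu)$. If also $j(\xi)<\mu$ for all $\xi<\mu$, then $\pp(\mu)=|j(\mu)|$.
\end{lemma}

\begin{proof}
Take an increasing sequence $\langle\mu_i\mid i<\kappa\rangle$ of regular cardinals with limit $\mu$. In $\prod_i\mu_i/U$ any fewer than $\mu$ elements are bounded, so its cofinality, being regular, exceeds $\mu$. Hence $|j(\mu)|>\mu$, and $|j(\mu)|<j(\mu)$ by Lemma \ref{idem}. A scale modulo a $\kappa$--complete ideal is separated with respect to the dual filter. So Lemma \ref{count}, with $\chi=\tau=\mu$, gives $\pp(\mu)\le|j(\mu)|$.

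Now assume that $j(\xi)<\mu$ for all $\xi<\mu$. It suffices to show that $\eta\le\pp(\mu)$ for each regular $\eta$ with $\mu<\eta\le|j(\mu)|$. Write $\eta=[f]_U$. Since $\eta$ is regular in $M$ and $j(\kappa)<\eta<j(\mu)$, we may assume that $\fa=\operatorname{rng}(f)$ consists of regular cardinals in $(\kappa,\mu)$. The $\kappa$--complete prime ideal
$$J=\{\fb\subseteq\fa\mid f^{-1}[\fb]\notin U\}$$
contains every subset of $\fa$ bounded in $\mu$, because $j(\xi)<\eta$ for $\xi<\mu$. In particular $\fa$ is unbounded in $\mu$ and has size $\kappa$. The map $h\mapsto[h\circ f]_U$ is an order embedding of $\prod\fa/J$ into $\eta$. It is cofinal: if $g\in\prod_if(i)$, then $h(\rho)=\sup\{g(i)\mid f(i)=\rho\}$ defines a member of $\prod\fa$ with $g\le h\circ f$. So $\eta=\tcf(\prod\fa,<_J)\le\pp(\mu)$.
\end{proof}

\begin{theorem}[Gitik--Shelah]\label{main}
Let $\tau$ be a cardinal.
\begin{enumerate}
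\item If $\tau<\kappa$, then $j(\tau)=\tau$.
\item If $\kappa\le\tau\le2^\kappa$, then $2^\kappa<j(\tau)<(2^\kappa)^+$; in particular $j(\tau)>\tau$.
\item If $\tau>2^\kappa$, then $j(\tau)>\tau$ exactly when $\pp(\mu)\ge\tau$ for some cardinal $\mu\in(2^\kappa,\tau]$ of cofinality $\kappa$. In that case the least such cardinal, $\tau^*$, satisfies
$$\tau\le\pp(\tau^*)<j(\tau)<\pp(\tau^*)^+.$$
\end{enumerate}
\end{theorem}

\begin{proof}
Item (1) is clear, and (2) follows from $2^\kappa<j(\kappa)$ and $|j(2^\kappa)|\le(2^\kappa)^\kappa=2^\kappa$.

Let $\tau>2^\kappa$. If there is $\mu$ as in (3), then $\tau\le\pp(\mu)<j(\mu)\le j(\tau)$ by Lemma \ref{pp}.

Conversely, suppose that $j(\tau)>\tau$. Let $\mu\le\tau$ be the least ordinal with $j(\mu)\ge\tau$. It is a cardinal, it is moved by $j$, and $\mu>2^\kappa$ by (2). If $\xi<\mu$, then $|j(j(\xi))|=|j(\xi)|<\tau$ by Lemma \ref{idem}. Hence $j(j(\xi))<j(\mu)$, that is,
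$$j(\xi)<\mu\quad\text{for all }\xi<\mu.$$
Consequently a function $f:\kappa\to\mu$ with $[f]_U=\mu$ is unbounded in $\mu$ on every set in $U$. This gives $\cf(\mu)\le\kappa$, and $\kappa$--completeness excludes $\cf(\mu)<\kappa$. By Lemma \ref{pp},
$$\tau\le|j(\mu)|=\pp(\mu),$$
while $\pp(\nu)<j(\nu)<\tau$ for every singular $\nu<\mu$ of cofinality $\kappa$. So $\tau^*$ exists and equals $\mu$. Finally, by Lemmas \ref{pp} and \ref{idem},
\[\pp(\mu)<j(\mu)\le j(\tau)\le j(j(\mu))<|j(\mu)|^+=\pp(\mu)^+.\qedhere\]
\end{proof}

\begin{corollary}[Gitik--Shelah]\label{cor}
Let $\tau$ be an ordinal. If $j(\tau)$ is a cardinal, then $j(\tau)=\tau$. Also $|j(j(\tau))|=|j(\tau)|=|j_{U'}(\tau)|$ for every non-principal $\kappa$--complete ultrafilter $U'$ on $\kappa$.
\end{corollary}

\begin{proof}
If $j(\tau)$ is a cardinal, then so is $\tau$, by elementarity. Thus Lemma \ref{idem} gives everything except the last equality. That equality holds because Theorem \ref{main} computes $|j(\tau)|=|j(|\tau|)|$ without reference to $U$.
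\end{proof}

\section{Concluding remarks and open problems.}

The proof gives a second description of $|j(\tau)|$. Suppose that the cardinal $\tau>2^\kappa$ is moved by $j$ and that $\sigma$ works for $\tau$. The family $G$ from Lemma \ref{count}, with $\chi=\tau$, is a $\sigma$--cover of ${}^\kappa\tau$ in $V$ of size at most $|j(\tau)|$. The counting in that lemma shows that no $\sigma$--cover has size less than $|j(\tau)|$. Hence $|j(\tau)|=c_\sigma(\kappa,\tau)$.

In Theorem \ref{wc}, inaccessibility suffices for every step except the choice of the branch $e$. We do not know the answer to the following case of Question 1 of \cite{GS}.

\medskip\noindent
\textbf{Question 1.} \emph{Does Theorem \ref{wc} hold for every strongly inaccessible $\kappa$?}

\medskip
Question 3 of \cite{GS} asks for analogs of Corollary \ref{cor} for generic embeddings. There $\kappa$ need not be a strong limit, and our proof of Theorem \ref{cover} does not apply.

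\medskip\noindent
\textbf{Question 2.} \emph{Is there a version of Lemma \ref{count} for the generic ultrapower by an $\omega_1$--saturated $\kappa$--complete ideal on $\kappa$?}

\end{document}
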